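\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage[margin=2.5cm]{geometry}
\usepackage[colorlinks,allcolors=blue]{hyperref}
\usepackage{enumitem}
\setlist[enumerate]{leftmargin=*,label=(\roman*)}
\setlist[itemize]{leftmargin=*}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\hilb}{Hilb}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Spec}{Spec}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\kk}{\Bbbk}
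\newcommand{\bbA}{\mathbb{A}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\llrr}[1]{\langle #1\rangle}

\title[Small tangent spaces and small components]{Small tangent spaces and small components of Hilbert schemes of points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Satriano and Staal showed that, for certain lengths $d$, the punctual
Hilbert scheme of $\bbA^4$ has a component smaller than the curvilinear
one. We prove that this happens in $\bbA^n$ for all $n\ge4$ and all
$d\ge66$. We also show that the least dimension of a tangent space to
$\hilb^d(\bbA^n)$ is $d$ plus a second-order term of size
$d^{\,1-\Theta(1/n)}$, which we bound from both sides. In four variables
we construct explicit generically smooth elementary components of
dimension $d+O(d^{8/9})$, and we show that no generically reduced
component has dimension below $d+d^{2/3}$.
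\end{abstract}

\maketitle

\section{Introduction}

The Hilbert scheme $\hilb^d(\bbA^n)$ always has a component of dimension
$nd$, whose general point is a set of $d$ distinct points. For $n=2$
there is no other \cite{Fog68}. For $n\ge3$ and $d$ large, Iarrobino
\cite{Iar72} found families too large to lie on this component.
Iarrobino and Emsalem \cite{IE78} then discovered that a component can
also be too small: they found a point of $\hilb^8(\bbA^4)$ whose tangent
space has dimension $25$. Computing tangent spaces has since been the
main way to detect \emph{elementary} components, those whose points are
all subschemes with one-point support; see
\cite{Sha90,CEVV09,Hui17,Jel19,SS24,GGGL25}. The largest tangent spaces
have been studied since \cite{BI78}; see also \cite{RS22}. Here we are
concerned with the smallest.

The subschemes supported at a fixed point $p$ form the punctual Hilbert
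scheme $\hilb^d(\cO_{\bbA^n,p})$. Its curvilinear component has dimension
$(n-1)(d-1)$, and by a theorem of Gaffney \cite[Theorem 3.5]{Gaf88} no
component of its smoothable locus is smaller. Iarrobino
\cite[p.~310]{Iar87} asked whether any component is smaller. Satriano and
Staal \cite{SS23} answered yes, for the lengths $d=\frac12ab(a+b)$ with
$2\le a\le b$ and $(a,b)\ne(2,2)$, by means of the ideals
\begin{equation}\label{eq:SS}
\llrr{x,y}^a+\llrr{z,w}^b+\llrr{xz-yw}\subset\kk[x,y,z,w].
\end{equation}
They proved \cite[Theorem 1.3]{SS23} that \eqref{eq:SS} has colength $d$
and is a smooth point of an elementary component of dimension
\begin{equation}\label{eq:SSdim}
\tfrac13a^3+ab^2+(a+b)^2-\tfrac13a-1 .
\end{equation}
This number always exceeds $\frac43d$. Their work suggests the following.

\begin{question}\label{q:main}
For which $n$ and $d$ does $\hilb^d(\cO_{\bbA^n,p})$ have a component of
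dimension less than $(n-1)(d-1)$? How small can the components and the
tangent spaces of $\hilb^d(\bbA^n)$ be?
\end{question}

We address both parts for $n\ge4$. The ground field $\kk$ is
algebraically closed of characteristic $0$.

\begin{theorem}\label{thm:range}
If $n\ge4$ and $d\ge66$, then $\hilb^d(\cO_{\bbA^n,p})$ has an
irreducible component of dimension less than $(n-1)(d-1)$.
\end{theorem}

For large $d$ one can go much lower. Let $\tau(n,d)$ be the least
dimension of a Zariski tangent space of $\hilb^d(\bbA^n)$. Our main
result shows that $\tau(n,d)-d$ lies between two powers of $d$ whose
exponents both fall short of $1$ by an amount of order $1/n$.

\begin{theorem}\label{thm:main}
For each $n\ge4$ there is a constant $C_n$ such that, for all $d\ge1$,
\[
d+d^{\,1-\frac1{n-1}}\ \le\ \tau(n,d)\ \le\ d+C_n\,d^{\,1-\frac1{17(n-1)}} .
\]
Moreover, $\hilb^d(\cO_{\bbA^n,p})$ has an irreducible component whose
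dimension is at most the right-hand side.
\end{theorem}

In four variables we obtain a better exponent, together with explicit
components. They come from powers of the ideals \eqref{eq:SS}, taken
modulo the quadric.

\begin{theorem}\label{thm:quadric}
For $m\ge1$ and $K\ge2$, the ideal
\[
I:=\bigl(\llrr{x,y}^K+\llrr{z,w}^K\bigr)^m+\llrr{xz-yw}\subset\kk[x,y,z,w]
\]
has colength $d=\frac16K^3m(m+1)(2m+1)$ and is a smooth point of
$\hilb^d(\bbA^4)$. The component through it is elementary, of dimension
\[
d-1+m(m+1)\binom{K+1}{3}+m^2(m+1)^2K^2 .
\]
\end{theorem}

\begin{corollary}\label{cor:four}
There is a constant $C$ such that, for all $d\ge1$, the least dimension
of a generically reduced component of $\hilb^d(\bbA^4)$ lies between
$d+d^{2/3}$ and $d+Cd^{8/9}$.
\end{corollary}

\begin{remark}\label{rmk:limits}
These results do not settle Question \ref{q:main} completely. The case
$n=3$, which appears in Jelisiejew's problem list \cite{Jel24}, is not
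treated. The two exponents in Theorem \ref{thm:main} are different.
Finally, the lower bound concerns tangent spaces, so it bounds the
dimensions of generically reduced components only.
\end{remark}

We close the introduction with a word on methods and their origins. The
lower bound is proved by regarding $\operatorname{End}_\kk(S/I)$, where
$S$ is the polynomial ring, as a module on which the variables act by
commutators. This module has length $d^2$, it has $d$ generators, and its
minimal relations are dual to the tangent vectors at $[I]$. We then count
as in the proof of the Golod--Shafarevich inequality \cite{GS64}.

The upper bounds start from the observation that \eqref{eq:SS} is, modulo
the quadric, the Segre product of $\llrr{s^a,t^b}\subset\kk[s,t]$ with a
polynomial ring. For general $n$ we take Segre products of several plane
ideals at different scales, bound their tangent spaces by a count of
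monomials in the spirit of \cite{RS22}, and project to a hypersurface. To
reach every length we use basic double links \cite{LR83}, together with
the known invariance of deformation theory under linkage
\cite{Buc81}, \cite[\S5]{JRS24}.

\section{Preliminaries}

We fix notation and collect two tools.

\subsection{Basic Set-up}
Let $S:=\kk[x_1,\dots,x_n]$, let $\fm$ be the ideal of the origin $p$, and
let $\cO:=S_\fm$. We identify the $\fm$-primary ideals of $S$ with those
of $\cO$. For an ideal $I$ of finite colength, put
\[
T(I):=\dim_\kk\Hom_S(I,S/I),
\]
the dimension of the tangent space at $[I]$. If $F\in I$, $R=S/\llrr F$
and $A=S/I$, then evaluation at $F$ gives an exact sequence
\begin{equation}\label{eq:hyp}
0\longrightarrow\Hom_R(IR,A)\longrightarrow\Hom_S(I,A)\longrightarrow A .
\end{equation}
Constants implied by $O(\cdot)$ depend only on $n$.

All of our examples are built from the following plane ideals.

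\begin{lemma}\label{lem:plane}
Let $J=\llrr{s^K,t^K}^m\subset\kk[s,t]$ and $L=mK$.
\begin{enumerate}
\item Every monomial outside $J$ divides a monomial of degree $L+K-2$
outside $J$. Thus the socle of $\kk[s,t]/J$ is its piece of top degree
$L+K-2$.
\item For $0\le j\le K-1$, the products of the $m+1$ generators of $J$
with the monomials of degree $j$ are distinct. Hence
\[
\dim J_{L+j}=(m+1)(j+1)\quad\text{and}\quad
\dim(\kk[s,t]/J)_{L+j}=m(K-1-j).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
We have $s^\alpha t^\beta\notin J$ if and only if
$\lfloor\alpha/K\rfloor+\lfloor\beta/K\rfloor\le m-1$. The maximal such
monomials are the $s^{aK-1}t^{bK-1}$ with $a,b\ge1$ and $a+b=m+1$, which
gives (i). In (ii), the exponent of $s$ in a product is $iK+\alpha$ with
$0\le\alpha\le j<K$, and it determines both factors.
\end{proof}

\subsection{Bounding the Punctual Locus}
We regard $\hilb^d(\cO_{\bbA^n,p})$ as a closed subset of
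$\hilb^d(\bbA^n)$.

\begin{lemma}\label{lem:punctual}
Let $I$ be $\fm$-primary of colength $d$, and let $\Lambda$ be a power
series ring over $\kk$ in $r$ variables. Suppose that a morphism
$\Spec\Lambda\to\hilb^d(\bbA^n)$ sends the closed point to $[I]$ and sends
no other point into $\hilb^d(\cO_{\bbA^n,p})$. Then
\[
\dim_{[I]}\hilb^d(\cO_{\bbA^n,p})\le T(I)-r .
\]
In particular, this dimension is always at most $T(I)-n$.
\end{lemma}

\begin{proof}
Write the complete local ring of $\hilb^d(\bbA^n)$ at $[I]$ as a quotient
of $\kk[[z_1,\dots,z_{T(I)}]]$, and that of the punctual locus as
$Q=\kk[[z]]/\mathfrak z$. Let $\lambda_i\in\Lambda$ be the image of $z_i$.
The ring $Q\widehat\otimes\Lambda$ has dimension $\dim Q+r$. Its quotient
by the $T(I)$ elements $z_i-\lambda_i$ is $\Lambda/\mathfrak z\Lambda$,
which has dimension $0$ by hypothesis. Krull's theorem gives
$\dim Q+r\le T(I)$. For the last statement, use the family of translates
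of $[I]$.
\end{proof}

\subsection{Linkage}
The next result is known; see \cite[\S5]{JRS24}, which also treats
families. We include the short proof.

\begin{lemma}\label{lem:link}
Let $\fc\subsetneq I\subset\cO$ be $\fm$-primary ideals, with $\fc$
generated by $n$ elements, and let $J=\fc:I$. Then
\[
T(I)-n\dim_\kk\cO/I=T(J)-n\dim_\kk\cO/J,
\]
and $[I]$ is a smooth point of its Hilbert scheme if and only if $[J]$ is.
\end{lemma}

\begin{proof}
For a local Artinian $\kk$-algebra $\Lambda$, let $D_I(\Lambda)$ be the
set of pairs $\fc_\Lambda\subset I_\Lambda\subset\cO\otimes\Lambda$ of
flat deformations of $\fc$ and $I$. The flat deformations of $\fc$ are
exactly the ideals generated by lifts of its $n$ generators. For a
surjection $\Lambda'\to\Lambda$ and a lift $I_{\Lambda'}$ of $I_\Lambda$,
the map $I_{\Lambda'}\to I_\Lambda$ is onto. So forgetting $\fc_\Lambda$ is
a smooth map from $D_I$ to the deformation functor of $I$. Its relative
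tangent space is $\Hom(\fc,I/\fc)\cong(I/\fc)^n$. Thus the tangent space of
$D_I$ has dimension
\[
T(I)+n\dim_\kk\cO/\fc-n\dim_\kk\cO/I .
\]

It remains to see that $D_I\cong D_J$. The ring $\cO/\fc$ is Gorenstein,
so the finite free $\Lambda$-algebra $(\cO\otimes\Lambda)/\fc_\Lambda$ has a
$\Lambda$-linear functional $\lambda$ for which the pairing
$(a,b)\mapsto\lambda(ab)$ is perfect. The annihilator of an ideal is its
orthogonal complement. Hence taking annihilators is an involution on the
ideals with free quotient, and it commutes with base change. It exchanges
$D_I$ and $D_J$.
\end{proof}

\section{A Lower Bound for Tangent Spaces}\label{sec:lower}

This section proves the first inequality of Theorem \ref{thm:main}. It
comes from the following estimate, which holds for all $n$.

\begin{proposition}\label{prop:GS}
Let $I\subset S$ have colength $d$. For every integer $u\ge1$,
\[
T(I)\ \ge\ d+\frac{nd}{u}\left(1-\frac{d}{\binom{n+u-1}{n-1}}\right).
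\]
\end{proposition}

Let $A=S/I$ and $A^\vee=\Hom_\kk(A,\kk)$. We make $G:=A\otimes_\kk A^\vee$
a module over $P:=\kk[a_1,\dots,a_n]$ by letting $a_i$ act as
$x_i\otimes1-1\otimes x_i$. Put $\fn=\llrr{a_1,\dots,a_n}$.

\begin{lemma}\label{lem:betti}
We have $\dim_\kk\Tor_0^P(G,P/\fn)=d$ and
$\dim_\kk\Tor_1^P(G,P/\fn)=T(I)$.
\end{lemma}

\begin{proof}
The Koszul complex of the elements $x_i\otimes1-1\otimes x_i$ on
$S\otimes_\kk A^\vee$ is a free resolution of the $S$-module $A^\vee$.
Tensoring it with $A$ over $S$ gives the Koszul complex of the $a_i$ on
$G$. Therefore
\[
\Tor_j^P(G,P/\fn)\cong\Tor_j^S(A,A^\vee).
\]
For $j=0$ this is $A^\vee$. For $j=1$ it is $I\otimes_SA^\vee$, because
$IA^\vee=0$, and the dual of $I\otimes_SA^\vee$ is $\Hom_S(I,A)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:GS}]
Write $T=T(I)$. By Lemma \ref{lem:betti}, the localization $G_\fn$ has a
presentation $P_\fn^T\to P_\fn^d$ with entries in $\fn$. Reducing modulo
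$\fn^{u+1}$ gives an exact sequence
\[
(P/\fn^u)^T\longrightarrow(P/\fn^{u+1})^d\longrightarrow
G/\fn^{u+1}G\longrightarrow0 .
\]
Since $\dim_\kk G=d^2$, we obtain
\[
d^2\ \ge\ d\binom{n+u}{n}-T\binom{n+u-1}{n}.
\]
Let $b=\binom{n+u-1}{n-1}$. Then $\binom{n+u-1}{n}=ub/n$ and
$\binom{n+u}{n}=b+ub/n$. So the inequality reads $(T-d)ub/n\ge d(b-d)$, as
required.
\end{proof}

\begin{corollary}\label{cor:lower}
If $n\ge4$ and $I\subset S$ has colength $d$, then
$T(I)\ge d+d^{\,1-1/(n-1)}$.
\end{corollary}

\begin{proof}
Take $u=\lfloor(n!\,d)^{1/(n-1)}\rfloor\ge1$. Then
$\binom{n+u-1}{n-1}\ge(u+1)^{n-1}/(n-1)!\ge nd$, so Proposition
\ref{prop:GS} gives $T(I)\ge d+(n-1)d/u$. For $n\ge4$ we have
$2n\le(n-1)^2$, and hence $n!\le(n-1)^{n-1}$. Thus
$u\le(n-1)d^{1/(n-1)}$.
\end{proof}

\section{Small Tangent Spaces, I}\label{sec:quadric}

Here $S=\kk[x,y,z,w]$, $q=xz-yw$, and $I$ is the ideal of Theorem
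\ref{thm:quadric}. We will prove:

\begin{proposition}\label{prop:quadric}
The colength of $I$ is $d=\frac16K^3m(m+1)(2m+1)$, and
\[
T(I)=d-1+m(m+1)\binom{K+1}{3}+m^2(m+1)^2K^2 .
\]
\end{proposition}

We then integrate all of the tangent vectors at once. The substitution
$x=su$, $y=sv$, $z=tv$, $w=tu$ identifies
\[
R:=S/\llrr q=\bigoplus_h\kk[s,t]_h\otimes\kk[u,v]_h .
\]
Let $J=\llrr{s^K,t^K}^m$, $L=mK$ and $B=\kk[s,t]/J$. Then
\[
IR=\bigoplus_hJ_h\otimes\kk[u,v]_h\qquad\text{and}\qquad
A:=S/I=\bigoplus_hB_h\otimes\kk[u,v]_h .
\]
The top degree of $A$ is $L+K-2$. Put $\overline R:=R/R_{\ge L+K-1}$, and
consider the graded $R$-module
\[
M:=\bigoplus_{h\ge L}\kk[s,t]_{h-L}\otimes\kk[u,v]_h ,
\]
which is generated by $M_L=\kk[u,v]_L$. Multiplication by the $m+1$
generators of $J$ defines a surjection
\[
\iota\colon M^{m+1}\longrightarrow IR .
\]
By Lemma \ref{lem:plane}(ii), it is bijective in degrees at most $L+K-1$.

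\subsection{Preliminary lemmas}

\begin{lemma}\label{lem:mult}
Let $V$ be a vector space, and let
$\psi\colon\kk[u,v]_L\to V\otimes\kk[u,v]_{L+j}$ be a linear map with
$u\psi(vf)=v\psi(uf)$ for all $f\in\kk[u,v]_{L-1}$. Then $\psi$ is
multiplication by a unique element of $V\otimes\kk[u,v]_j$. In particular,
$\psi=0$ if $j<0$.
\end{lemma}

\begin{proof}
By induction, $u^i\psi(u^{L-i}v^i)=v^i\psi(u^L)$ for $0\le i\le L$. The
case $i=L$ shows that $\psi(u^L)=u^Lg$ for some $g$. The other cases then
show that $\psi$ is multiplication by $g$.
\end{proof}

\begin{lemma}\label{lem:homM}
The degree $j$ piece of $\Hom_R(M,A)$ is
\[
\begin{cases}
B_{L+j}\otimes\kk[u,v]_j&\text{if }0\le j\le K-3,\\
\Hom_\kk(M_L,A_{L+K-2})&\text{if }j=K-2,\\
0&\text{otherwise.}
\end{cases}
\]
Each such homomorphism lifts to a homomorphism $M\to\overline R$ of the
same degree.
\end{lemma}

\begin{proof}
Let $\varphi\colon M\to A$ have degree $j\le K-3$. For
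$f\in\kk[u,v]_{L-1}$ and $\ell\in\{s,t\}$ we have
$(\ell u)\cdot vf=(\ell v)\cdot uf$ in $M$. So both $s$ and $t$ annihilate
\[
u\varphi(vf)-v\varphi(uf)\in B_{L+j}\otimes\kk[u,v]_{L+j+1}.
\]
By Lemma \ref{lem:plane}(i), $B$ has no socle in degree $L+j$, so this
element is zero. By Lemma \ref{lem:mult}, $\varphi$ is multiplication by an
element $g\in B_{L+j}\otimes\kk[u,v]_j$. As $K\ge2$, this covers every
$j<0$, where $g=0$. Conversely, every $g$ defines a homomorphism, and
multiplication by a lift of $g$ to $\kk[s,t]_{L+j}\otimes\kk[u,v]_j$ lifts
it.

If $j=K-2$, then any linear map from $M_L$ to the top degree of $A$, or of
$\overline R$, extends by zero to a homomorphism. If $j>K-2$, then
$A_{L+j}=0$.
\end{proof}

The syzygy used in the next lemma plays the same role in \cite[\S3]{SS23}.

\begin{lemma}\label{lem:evq}
The image of the map $\Hom_S(I,A)\to A$, $\varphi\mapsto\varphi(q)$, is
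$\fm A$. All of it is attained by homomorphisms
$f\mapsto\sum_ip_i\,\partial f/\partial x_i$ with $p_i\in S$.
\end{lemma}

\begin{proof}
The partial derivatives of $q$ generate $\fm$, so these homomorphisms give
all of $\fm A$. The image is a graded ideal, so it remains to exclude a
$\varphi$ of degree $-2$ with $\varphi(q)=1$.

We have $\llrr{x,y}^L\subset I$. For a form $f$ of degree $L$ in two
variables, put $\psi(f(u,v))=\varphi(f(x,y))\in A_{L-2}=R_{L-2}$. If $f$
has degree $L-1$, then $x\varphi(yf(x,y))=y\varphi(xf(x,y))$ holds in
$A_{L-1}=R_{L-1}$. Cancelling $s$, we see that Lemma \ref{lem:mult} applies
to $\psi$, so $\psi=0$. Now apply $\varphi$ to
$x^{L-1}q=z\cdot x^L-w\cdot x^{L-1}y$. This gives $x^{L-1}=0$ in
$R_{L-1}$, which is false.
\end{proof}

\subsection{Dimension and smoothness}

\begin{proof}[Proof of Proposition \ref{prop:quadric}]
The algebra $B$ has basis $s^{aK+\alpha}t^{bK+\beta}$, where $a+b\le m-1$
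and $0\le\alpha,\beta<K$. Summing one plus the degree over this basis, we
find
\[
d=\sum_h(h+1)\dim B_h=\sum_{a+b\le m-1}K^3(a+b+1)=K^3\sum_{i=1}^mi^2 .
\]

By Lemma \ref{lem:homM}, $\Hom_R(M^{m+1},A)$ lives in nonnegative degrees.
Its elements therefore kill $\ker\iota$, which lives in degrees at least
$L+K$. So $\Hom_R(IR,A)=\Hom_R(M,A)^{m+1}$. By Lemmas \ref{lem:plane} and
\ref{lem:homM},
\begin{align*}
\dim\Hom_R(M,A)&=\sum_{j=0}^{K-3}m(K-1-j)(j+1)+(L+1)\,m(L+K-1)\\
&=m\binom{K+1}{3}+mL(L+K),
\end{align*}
where we used $\sum_{j=0}^{K-2}(K-1-j)(j+1)=\binom{K+1}{3}$. Since
$L(L+K)=m(m+1)K^2$, the formula for $T(I)$ follows from \eqref{eq:hyp} and
Lemma \ref{lem:evq}.
\end{proof}

\begin{proposition}\label{prop:smooth}
The point $[I]$ is smooth, and the component containing it is elementary.
\end{proposition}

\begin{proof}
Let $M'=(M/M_{\ge L+K-1})^{m+1}$. The map $\iota$ induces an injection
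$M'\to\overline R$ with cokernel $A$. For $\psi$ in a neighbourhood of $0$
in the vector space $\Hom_R(M',\overline R)$, the map $\iota+\psi$ is still
injective. Its cokernels form a flat family of subschemes
$Z_\psi\subset\Spec\overline R$ of length $d$. Up to sign, the derivative
of this family at $0$ in the direction $\psi$ is the tangent vector
$\iota(\xi)\mapsto\psi(\xi)\bmod I$. By the lifting statement of Lemma
\ref{lem:homM}, these vectors fill out $\Hom_R(IR,A)$.

Next, let $p_1,\dots,p_4$ range over the polynomials of degree at most
$L+K-2$. For $(\psi,p_1,\dots,p_4)$ in a neighbourhood $U$ of $0$, the map
$x_i\mapsto x_i+p_i$ restricts to a closed embedding of $Z_\psi$ in
$\bbA^4$. This defines a morphism $U\to\hilb^d(\bbA^4)$. Its differential
at $0$ is surjective, by \eqref{eq:hyp} and Lemma \ref{lem:evq}.

Choose a smooth subvariety $U'\subset U$ through $0$ on which the
differential is bijective. The complete local ring at $[I]$ surjects onto
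the regular ring $\widehat\cO_{U',0}$ and has the same embedding dimension,
so the two are isomorphic. Hence $[I]$ is smooth, and the image of $U'$
contains a neighbourhood of $[I]$. Every subscheme in this image is
supported at one point.
\end{proof}

\section{Small Tangent Spaces, II}\label{sec:general}

We now fix any $n\ge4$. The aim of this section is the following.

\begin{proposition}\label{prop:general}
Let $E=17(n-1)$. There are a constant $\gamma>0$ and an irreducible form
$F\in S$ with the following property. For each integer $N\ge2$ there is a
homogeneous ideal $I_N\subset S$, containing $F$ and a power of $\fm$ with
exponent $O(N^{17})$, whose colength $d_N$ satisfies
\[
d_N=\gamma N^E+O(N^{E-1})\qquad\text{and}\qquad T(I_N)\le d_N+O(N^{E-1}).
\]
\end{proposition}

We first build ideals with few generators and few tangent vectors in toric
rings of dimensions $3$, $4$ and $5$. Tensor products of these reach every
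dimension $n-1\ge3$. Having few generators is what allows us to project to
a hypersurface at little cost. Throughout this section, $L:=N^{17}$.

\subsection{Segre products}
Let $k\in\{2,3,4\}$, and let $P_a=\kk[s_a,t_a]$ for $1\le a\le k$. For
graded $P_a$-modules $M_a$, write
\[
M_1\circ\dots\circ M_k:=\bigoplus_h(M_1)_h\otimes\dots\otimes(M_k)_h .
\]
Then $R^{(k)}:=P_1\circ\dots\circ P_k$ is a standard graded toric domain of
dimension $k+1$. A monomial of $R^{(k)}$ is a tuple
$\mu=(\mu_1,\dots,\mu_k)$ of monomials $\mu_a\in P_a$ of equal degree. Set
\[
m_a:=N^{2^{a-1}}\quad(a<k),\qquad m_k:=N^{2^{k-1}+1},\qquad K_a:=L/m_a .
\]
Thus $K_1>\dots>K_k$ are integers greater than $1$. Define
\[
J_a:=\llrr{s_a^{K_a},t_a^{K_a}}^{m_a}\qquad\text{and}\qquad
\fa^{(k)}:=J_1\circ\dots\circ J_k\subset R^{(k)} .
\]

\begin{lemma}\label{lem:segre}
Write $R=R^{(k)}$ and $\fa=\fa^{(k)}$.
\begin{enumerate}
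\item The ideal $\fa$ has $O(L/N)$ generators and contains $R_{\ge2L}$.
\item $\dim_\kk R/\fa=L^{k+1}/(k+1)+O(L^{k+1}/N)$.
\item $\dim_\kk\Hom_R(\fa,R/\fa)=O(L^{k+1}/N)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The generators of $\fa$ are the tuples of generators of the $J_a$. They
have degree $L$, and there are $\prod_a(m_a+1)=O(N^{2^k})=O(L/N)$ of them.
By Lemma \ref{lem:plane}, $R_{\ge L+K_1}\subset\fa\subset R_{\ge L}$. Since
$K_1=L/N$ and $\dim R_h=(h+1)^k$, this proves (i) and (ii).

For (iii), note that $R/\fa$ has a filtration with quotients
\[
M_i:=J_1\circ\dots\circ J_{i-1}\circ(P_i/J_i)\circ P_{i+1}\circ\dots\circ P_k,
\qquad1\le i\le k .
\]
It is enough to bound $\dim\Hom_R(\fa,M_i)$ for a fixed $i$. The module
$M_i$ has a basis of monomials $\mu$, namely those with $\mu_a\in J_a$ for
$a<i$ and $\mu_i\notin J_i$. We call these \emph{admissible}.

The space $\Hom_R(\fa,M_i)$ is multigraded. A nonzero homogeneous element
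$\varphi$ has a multidegree $\nu=(\nu_1,\dots,\nu_k)$, where the $\nu_a$
are Laurent monomials of a common degree $j$. On the generators $\mu$ of
$\fa$ it has the form
\[
\varphi(\mu)=\kappa(\mu)\,\mu\nu,\qquad\kappa(\mu)\in\kk,
\]
where $\kappa(\mu)=0$ unless $\mu\nu$ is admissible. Lemma
\ref{lem:plane}(i) gives $j\le K_i-2$. Put $e:=K_i-1-j\ge1$.

\smallskip
\emph{Step 1: if $b>i$ and $K_b<e$, then $\kappa(\mu)$ does not depend on
$\mu_b$, and $\nu_b$ has nonnegative exponents.}

Let $\mu,\mu'$ be generators that agree outside position $b$, with $\mu_b$
and $\mu_b'$ consecutive generators of $J_b$. So
$\mu_b\lambda_b=\mu'_b\lambda'_b$, where
$\{\lambda_b,\lambda'_b\}=\{s_b^{K_b},t_b^{K_b}\}$. Suppose that
$\kappa(\mu)\ne0$. Then $\mu_i\nu_i$ is a monomial of degree $L+j$ outside
$J_i$, and $L+j+K_b\le L+K_i-2$. By Lemma \ref{lem:plane}(i), there is a
monomial $\lambda_i$ of degree $K_b$ with $\mu_i\nu_i\lambda_i\notin J_i$.
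Complete these choices to monomials $\lambda,\lambda'\in R$ of degree $K_b$
that agree outside position $b$. Then $\mu\lambda=\mu'\lambda'$, so
$\lambda\varphi(\mu)=\lambda'\varphi(\mu')$. Since $\mu\nu\lambda$ is
admissible, this forces $\kappa(\mu')=\kappa(\mu)$.

This proves the first claim. As $\varphi\ne0$, it follows that both
$s_b^L\nu_b$ and $t_b^L\nu_b$ are monomials, which proves the second.

\smallskip
\emph{Step 2: $j\ge0$.}

If $i\ge2$, this holds because $M_i$ vanishes in degrees below $L$. If
$i=1$ and $j<0$, then $e\ge K_1>K_2$. Step 1 then shows that $\nu_2$ has
nonnegative exponents, contradicting $j<0$.

\smallskip
\emph{Step 3: counting.}

We now have $1\le e<K_i$. Let $r$ be the largest index with $K_r\ge e$, so
that $i\le r\le k$. By Step 1, $\varphi$ is determined by its values on the
generators $\mu$ with $\mu_b=s_b^L$ for all $b>r$. Hence the dimension of
the degree $j$ piece of $\Hom_R(\fa,M_i)$ is at most the number of pairs
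$(\mu,\nu)$ in which $\mu$ is such a generator, $\mu\nu$ is admissible of
degree $L+j$, and $\nu_b$ has nonnegative exponents for $b>r$.

There are $\prod_{a\le r}(m_a+1)$ choices of $\mu$. Given $\mu$, Lemma
\ref{lem:plane}(ii) bounds the number of choices of $\nu_a$ by
\[
\begin{array}{ll}
(m_a+1)(j+1)\le2m_aK_i&\text{for }a<i,\\[2pt]
m_ie\le m_iK_r&\text{for }a=i,\\[2pt]
L+j+1\le2L&\text{for }i<a\le r,\\[2pt]
j+1\le K_i&\text{for }a>r .
\end{array}
\]
Each value of $r$ arises from at most $K_r$ values of $j$. Multiplying, and
substituting $K_a=L/m_a$, we see that these values of $j$ contribute
$O(L^{k+1}\rho)$ in total, where
\[
\rho=\frac{m_1\cdots m_{r-1}}{m_r}\cdot
\frac{m_1\cdots m_{i-1}}{m_i^{\,i-2+k-r}} .
\]
If $r<k$, the first factor equals $1/N$ and the second is at most $1$. If
$r=k$, the first factor equals $1/N^2$ and the second is at most $m_1=N$.
In both cases $\rho\le1/N$, which proves (iii).
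\end{proof}

\subsection{Proof of Proposition \ref{prop:general}}
Write $n-1=\sum_\alpha(k_\alpha+1)$ with all $k_\alpha\in\{2,3,4\}$. Let
$\widetilde R=\bigotimes_\alpha R^{(k_\alpha)}$. This is a standard graded
domain of dimension $n-1$ that does not depend on $N$. Let
$\widetilde I\subset\widetilde R$ be the ideal generated by the
$\fa^{(k_\alpha)}$, and put
\[
\widetilde A=\widetilde R/\widetilde I
=\bigotimes_\alpha R^{(k_\alpha)}/\fa^{(k_\alpha)} .
\]
By Lemma \ref{lem:segre}(i), $\widetilde I$ has $O(L/N)$ generators and
contains $\widetilde R_{\ge nL}$.

A homomorphism $\widetilde I\to\widetilde A$ is determined by its
restrictions to the $\fa^{(k_\alpha)}$. As an $R^{(k_\alpha)}$-module,
$\widetilde A$ is a direct sum of copies of
$R^{(k_\alpha)}/\fa^{(k_\alpha)}$. So, with
$\gamma=\prod_\alpha(k_\alpha+1)^{-1}$, Lemma \ref{lem:segre} gives
\begin{equation}\label{eq:tilde}
\dim\widetilde A=\gamma L^{n-1}+O(L^{n-1}/N),\qquad
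\dim\Hom_{\widetilde R}(\widetilde I,\widetilde A)=O(L^{n-1}/N).
\end{equation}

We now project. Choose a system of parameters
$x_1,\dots,x_{n-1}\in\widetilde R_1$. Choose $x_n\in\widetilde R_1$
generating the fraction field of $\widetilde R$ over
$\kk(x_1,\dots,x_{n-1})$; a general element does so, by the primitive
element theorem. These elements generate a subring $R=S/\llrr F$, where $F$
is an irreducible form, monic in $x_n$. The extension
$R\subset\widetilde R$ is finite and birational. Hence there is a nonzero
homogeneous $c\in R$ of positive degree with $c\widetilde R\subset R$. None
of these choices depends on $N$.

Define the ideal
\[
\fa:=c\widetilde I+\llrr{x_1^{nL},\dots,x_{n-1}^{nL}}\subset R .
\]
Let $I_N\subset S$ be its preimage, and let $A=R/\fa$. The ideal $\fa$ is
contained in $\widetilde I$. It has $O(L/N)$ generators, because
$\widetilde R$ is a finite $R$-module. It contains $R_{\ge L'}$ for
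$L':=n^2L+\deg F$. The rings $R/cR$ and $\widetilde R/c\widetilde R$ have
Krull dimension $n-2$, so
\begin{equation}\label{eq:cond}
\dim(0:_Ac)=\dim A/cA=O(L^{n-2}),\qquad
\dim\widetilde A/c\widetilde A=O(L^{n-2}).
\end{equation}

Consider the natural map $\pi\colon A\to\widetilde A$. Its kernel
$(\widetilde I\cap R)/\fa$ is killed by $c$, and its image contains
$c\widetilde A$. By \eqref{eq:tilde} and \eqref{eq:cond},
\[
d_N=\dim A=\gamma L^{n-1}+O(L^{n-1}/N).
\]

Given $\varphi\in\Hom_R(\fa,A)$, define
$\widetilde\varphi\colon\widetilde I\to\widetilde A$ by
$\widetilde\varphi(f)=\pi\varphi(c^2f)$. For $b\in\widetilde R$ we have
$cb\in R$ and $cf\in\fa$, so
\[
\widetilde\varphi(bf)=\pi\varphi(cb\cdot cf)=cb\cdot\pi\varphi(cf)
=b\,\widetilde\varphi(f).
\]
Thus $\varphi\mapsto\widetilde\varphi$ is a linear map
$\Hom_R(\fa,A)\to\Hom_{\widetilde R}(\widetilde I,\widetilde A)$.

If $\widetilde\varphi=0$, then $c^2\varphi(f)\in\ker\pi$ for all
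$f\in\fa$, so $\varphi$ takes values in $0:_Ac^3$. By \eqref{eq:cond}, this
space has dimension $O(L^{n-2})$. As $\fa$ has $O(L/N)$ generators, the
kernel of $\varphi\mapsto\widetilde\varphi$ has dimension $O(L^{n-1}/N)$.
Together with \eqref{eq:tilde} and \eqref{eq:hyp}, this gives
\[
T(I_N)\le d_N+O(L^{n-1}/N).
\]
Since $L^{n-1}=N^E$, the proposition follows.\qed

\section{Adding Points}\label{sec:adding}

The ideals constructed so far have special colengths. In this section we
fill the gaps between them, while keeping the support at the origin.

Let $I\subset S$ be $\fm$-primary of colength $d_0$. Suppose that forms
$g_1,\dots,g_{n-1}\in I$ cut out a finite scheme $\Gamma\subset\bbP^{n-1}$
of degree $e_0$, and that $\Gamma$ has a reduced point $Q$. Let $x$ be a
linear form with $x(Q)\ne0$, and let $\ell$ be a general linear form
vanishing at $Q$. For $e\ge e_0$, put
\begin{equation}\label{eq:double}
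r:=e-e_0+1,\qquad f:=\ell+x^r,\qquad
I':=fI+\llrr{g_1,\dots,g_{n-1}}\subset\cO .
\end{equation}

\begin{proposition}\label{prop:adding}
The ideal $I'$ is $\fm$-primary of colength $d_0+e$, and
$T(I')=T(I)+ne$. If $[I]$ is a smooth point, then so is $[I']$.
\end{proposition}

\begin{proof}
The ring $C=\cO/\llrr{g_1,\dots,g_{n-1}}$ is Cohen--Macaulay of dimension
$1$. Its components are the lines over the points of $\Gamma$, with the
same multiplicities. The function $f$ vanishes to order $r$ on the line
over $Q$ and to order $1$ on the others. So $f$ is a nonzerodivisor on $C$,
and $\dim C/fC=(e_0-1)+r=e$. Therefore
\[
\dim\cO/I'=\dim C/fC+\dim fC/fIC=e+d_0 .
\]

Choose $h\in\fm I$ that is a nonzerodivisor on $C$. In $C$ we have
$hC:IC=fhC:fIC$. Hence $I$ and $I'$ are linked to the same ideal, by the
complete intersections $\llrr{g_1,\dots,g_{n-1},h}$ and
$\llrr{g_1,\dots,g_{n-1},fh}$ respectively. Now apply Lemma \ref{lem:link}
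twice.
\end{proof}

Each added point raises $T$ by $n$, while the curvilinear dimension rises
only by $n-1$. To prove Theorem \ref{thm:range} we must recover the
difference, which we do by letting the added points move apart.

\begin{proposition}\label{prop:66}
For $n\ge4$ and $d\ge66$, there is an $\fm$-primary ideal $I'$ of colength
$d$ with
\[
\dim_{[I']}\hilb^d(\cO_{\bbA^n,p})\le(n-1)(d-1)-1 .
\]
\end{proposition}

\begin{proof}
Name the variables $x,y,z,w,x_5,\dots,x_n$, and let
\[
I=\llrr{x,y}^3+\llrr{z,w}^4+\llrr{xz-yw,x_5,\dots,x_n}.
\]
This is \eqref{eq:SS} with $(a,b)=(3,4)$, embedded linearly in $\bbA^n$, so
$d_0=42$. Each extra variable adds a free summand $S/I$ to $I/I^2$. By
\eqref{eq:SSdim}, it follows that $T(I)=104+42(n-4)=42n-64$.

Let $g_1,\dots,g_{n-1}\in I$ be
\[
xz-yw,\qquad xy(x-y),\qquad g_3=x^4+y^4+z^4+w^4,\qquad x_5,\ \dots,\ x_n .
\]
In the coordinates of \S\ref{sec:quadric} on the quadric, the second and
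third forms become $s^3uv(u-v)$ and $(s^4+t^4)(u^4+v^4)$, which are
coprime. So $\Gamma$ is finite, of degree $e_0=24$. The point
$Q=(1:0:0:\zeta:0:\dots:0)$ with $\zeta^4=-1$ is a reduced point of
$\Gamma$. Define $I'$ by \eqref{eq:double} with $e=d-42\ge24$, so that
$r=d-65$. By Proposition \ref{prop:adding}, $I'$ has colength $d$ and
$T(I')=nd-64$.

We deform $I'$ over $\Lambda_0=\kk[[\alpha_0,\dots,\alpha_{r-1},\beta]]$.
Replace $f$ and $g_3$ by
\[
f'=f+\sum_{i<r}\alpha_ix^i\qquad\text{and}\qquad g_3'=g_3+\beta y^3,
\]
and let $g_i'=g_i$ for $i\ne3$. All of the $g_i'$ lie in $I\Lambda_0[[x,y,\dots]]$.
Let $C'$ be the quotient of $\Lambda_0[[x,y,\dots]]$ by the $g_i'$, and let
$\mathcal A=C'/f'IC'$. The $g_i'$, $f'$ and the variables of $\Lambda_0$
form a system of parameters. Hence $f'$ is a nonzerodivisor on $C'$, and
$C'/f'C'$ is finite and free over $\Lambda_0$. The exact sequence
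\[
0\longrightarrow(S/I)\otimes\Lambda_0\xrightarrow{\ f'\ }\mathcal A
\longrightarrow C'/f'C'\longrightarrow0
\]
shows that $\mathcal A$ is free of rank $d$. It is a quotient of
$S\otimes\Lambda_0$ by Nakayama's lemma, so it defines a family in
$\hilb^d(\bbA^n)$. Translating this family by a vector
$(\gamma_1,\dots,\gamma_n)$ gives a family over
$\Lambda=\Lambda_0[[\gamma_1,\dots,\gamma_n]]$.

Suppose that the fibre at a prime $\fp\subset\Lambda$ is supported at the
origin. We show in three steps that $\fp$ is maximal.
\begin{itemize}
\item Every untranslated fibre contains the origin. So all $\gamma_i$ lie
in $\fp$.
\item On the line over $Q$, the form $\ell$ and all of the $g_i'$ vanish.
So $\mathcal A$ has the quotient
$\Lambda_0[x]/\llrr{x^r+\sum_{i<r}\alpha_ix^i}$, and all $\alpha_i$ lie in
$\fp$.
\item Set the $\alpha_i$ to zero and restrict to the line
$x=w=\ell=x_5=\dots=x_n=0$. There $f$ and the $g_i$ with $i\ne3$ vanish.
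Since $\ell$ is general, $y$ is a coordinate on this line, and $g_3'$
restricts to $y^3(\theta y+\beta)$ for some $\theta\in\kk^\times$. So
$\beta\in\fp$.
\end{itemize}
The ring $\Lambda$ has $r+1+n$ variables. Lemma \ref{lem:punctual} now
bounds the dimension in question by
\[
(nd-64)-(d-65)-1-n=(n-1)(d-1)-1 .\qedhere
\]
\end{proof}

\section{Compendium of Small Components}

We can now assemble the results stated in the introduction.

\begin{proof}[Proof of Theorems \ref{thm:range} and \ref{thm:quadric}]
For Theorem \ref{thm:range}, take any component through the point $[I']$ of
Proposition \ref{prop:66}. Theorem \ref{thm:quadric} is the combination of
Propositions \ref{prop:quadric} and \ref{prop:smooth}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The lower bound is Corollary \ref{cor:lower}. For the upper bound we may
assume that $d$ is large, at the cost of increasing $C_n$.

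Let $I_N$ be as in Proposition \ref{prop:general}. It contains $F$ and all
forms of some degree $L'=O(N^{17})$. By Bertini's theorem, $F$ and $n-2$
general forms of degree $L'$ cut out a reduced finite scheme in
$\bbP^{n-1}$. Its degree is
\[
e_N=(\deg F)(L')^{n-2}=O(N^{E-1}).
\]
Let $N$ be the largest integer with $d_N+e_N\le d$, and put $e=d-d_N$. Then
$N^E=O(d)$ and
\[
e_N\le e<d_{N+1}-d_N+e_{N+1}=O(N^{E-1}).
\]
Proposition \ref{prop:adding} gives an $\fm$-primary ideal $I'$ of colength
$d$ with
\[
T(I')=T(I_N)+ne\le d+O(N^{E-1})=d+O(d^{\,1-1/E}).
\]
This is the upper bound for $\tau(n,d)$. By Lemma \ref{lem:punctual}, every
component of $\hilb^d(\cO_{\bbA^n,p})$ through $[I']$ has dimension at most
$T(I')-n$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:four}]
A generically reduced component contains a smooth point of the Hilbert
scheme, so the lower bound follows from Corollary \ref{cor:lower}. For
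bounded $d$, the main component satisfies the upper bound once $C$ is large
enough.

For large $d$, let $I_N$ be the ideal of Theorem \ref{thm:quadric} with
$m=N$ and $K=N^2$. It is a smooth point, with
\[
d_N=\tfrac13N^9+O(N^8)\qquad\text{and}\qquad T(I_N)=d_N+O(N^8).
\]
It contains $xz-yw$ and all forms of degree $N^3+N^2$, so we may take
$e_N=O(N^6)$. Repeating the preceding proof with $E=9$, we obtain an ideal
$I'$ of colength $d$ with $T(I')\le d+O(d^{8/9})$. By Proposition
\ref{prop:adding}, it is a smooth point.
\end{proof}

We finish with some numerical examples and a question.

\begin{example}
Write $D$ for the dimension in Theorem \ref{thm:quadric}.
\begin{itemize}
\item For $m=1$ we get $d=K^3$ and $D=\frac43K^3+4K^2-\frac13K-1$, in
agreement with \eqref{eq:SSdim} for $a=b=K$. The case $K=2$ is the
$25$-dimensional component of \cite{IE78}.
\item For $(m,K)=(2,2)$ the Hilbert function is $(1,4,9,16,10)$, and we get
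an elementary component of $\hilb^{40}(\bbA^4)$ of dimension $189$.
\item For $(m,K)=(2,4)$ we get $d=320$ and $D=955<3(d-1)$.
\item For $(m,K)=(20,400)$ we get $D<1.18\,d$.
\end{itemize}
\end{example}

\begin{remark}
In Theorem \ref{thm:quadric}, the difference $D-d$ has two main terms, of
orders $d/m$ and $dm/K$. They balance when $K$ is of order $m^2$, so $8/9$
is the best exponent that this family can give. This leaves the following
question: does $\log(\tau(4,d)-d)/\log d$ converge, and if so, is the limit
$8/9$? By the results above, all of its limit points lie in $[2/3,8/9]$.
\end{remark}

\end{document}
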